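\documentclass[12pt,british,a4paper]{amsart}

\usepackage{babel,amssymb,stmaryrd,mathtools,paralist,stackrel}

\numberwithin{equation}{section}
\setdefaultenum{\upshape (i)}{}{}{}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\tf}{{\mathfrak t}}
\newcommand{\tH}{{\tilde H}}
\newcommand{\tQ}{{\tilde Q}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\ts}{(\tf_\C)_\sim}
\newcommand{\hkq}{{\sslash\mkern-6mu/}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
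\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{The refined strata of the universal hyperk\"ahler implosion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C26, 53D20, 14L24}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Implosion trades the action of a compact group $K$ for an action of its
maximal torus $T$, at the price of introducing singularities. It
originates in the symplectic work of Guillemin, Jeffrey and Sjamaar
\cite{GJS}, and a hyperk\"ahler counterpart for $K=\SU(n)$ was
constructed by Dancer, Kirwan and Swann \cite{DKS}. The universal
example is a space $Q$ of quivers. It carries a hyperk\"ahler action of
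$K\times T$ and an action of $\SU(2)$ which rotates the complex
structures.

In \cite{DKS2} the same authors divided $Q$ into strata
$Q_{[\sim,\cO]}$, labelled by a Levi subgroup of $K_\C$ and a nilpotent
orbit $\cO$ for that subgroup. Their main result, Theorem~8.1, covers
each stratum by rotations of an open subset $Q^\circ$, and presents
$Q^\circ$ as a homogeneous bundle whose fibre $Q^{\circ,JCF}$ comes from
a hypertoric variety. The proof rests on the hyperk\"ahler
stratification of \cite{DKS} and on a theorem of Kobak and Swann
\cite{KS}. It decomposes a quiver into generalised eigenspaces,
contracts edges, standardises the maps one Jordan block at a time, and
passes to a hyperk\"ahler modification. The strata reappear in
\cite{DKS3}, and the hypertoric variety is extended to other groups in
\cite{DKM}, but we know of no second proof of the theorem.

In this article we give a short proof which needs none of this
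machinery. A trace identity shows that every quiver in $Q^\circ$ is
isomorphic to an explicit model. The theorem is then read off from the
automorphism group of the model and one family of determinants. The
only result we quote is the Kempf--Ness theorem.

The theorem cannot be proved exactly as printed, because it fails in
three respects, already for $n\leqslant3$. We prove it with the
following corrections, and give counterexamples showing that each is
needed.
\begin{compactenum}
\item The fibre $Q^{\circ,JCF}$ is the product of an open subset of a
  hypertoric variety with a torus $(S^1)^e$, and $T_\C$ preserves
  $Q^\circ$ only if $e=0$. Here $e$ is the total rank of those simple
  factors of the Levi subgroup in which $\cO$ is regular.
\item The description of the image of the moment map as a homogeneous
  bundle, and of its fibres by single orbits, holds for the complex
  moment map of $K\times T$. For $K$ alone there is a finite ambiguity,
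  which we count.
\item In the assertion that a certain torus acts freely, the
  Jacobson--Morozov parabolic must in general be replaced by a larger
  one.
\end{compactenum}
All the other assertions are proved as stated, and our identifications
are homeomorphisms. In particular we prove that $K_\C$ preserves
$Q^\circ$. This needs an argument, since $Q^\circ$ is defined in part by
real moment map equations, and we did not find the point addressed in
\cite{DKS2}.

The ingredients have long histories. For nilpotent matrices the main
summand of the model goes back to Kraft and Procesi \cite{KP}. The whole
model appears in Crawley-Boevey \cite[\S2]{CB}, which is the earlier
work closest to our \S3, and its simple summands belong to the theory of
\cite{CBH}. The trace identity is King's argument \cite{King}. The
complex in \S5, with the identity between its Laplacians, comes from the
ADHM construction as in \cite{KN}, and taking its determinant imitates
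Schofield \cite{Sch}. It is also known that the quotient of $Q$ by
$T_\C$ parametrises matrices with an ordering of their eigenvalues; see
\cite[\S4.2]{CN}. Generic complex structures, and groups lying between
products of special unitary and unitary groups, are used here as in
\cite{DKS}. We prove everything that we need from these sources.

The paper is arranged as follows. In \S1 and \S2 we define the
implosion, its strata and the relevant hypertoric variety. In \S3 we put
quivers into standard form. In \S4 we describe the sweep of the standard
forms under $K_\C\times T_\C$, and in \S5 we locate $Q^\circ$ inside it.
The theorem and the counterexamples are in \S6.

\section{Hyperk\"ahler implosion}

We begin with the definitions from \cite{DKS,DKS2}. Let $K=\SU(n)$, and
let $T$ be its diagonal torus. A \emph{quiver} is a diagram of Hermitian
vector spaces and linear maps
\begin{equation*}
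  0=V_0\stackrel[\beta_0]{\alpha_0}{\rightleftarrows}
  V_1\stackrel[\beta_1]{\alpha_1}{\rightleftarrows}\dots
  \stackrel[\beta_{n-1}]{\alpha_{n-1}}{\rightleftarrows}V_n .
\end{equation*}
We regard $\alpha=\bigoplus\alpha_k$ and $\beta=\bigoplus\beta_k$ as
operators of degrees $1$ and $-1$ on $V=\bigoplus V_k$. Morphisms and
isomorphisms of quivers need not respect the metrics. We call a quiver
\emph{unframed} if $V_n=0$.

Let $M$ be the space of quivers with $V_k=\C^k$, and put
$\tH=\prod_{k<n}\Un(k)$ and $H=\prod_{k<n}\SU(k)$. An element $(g,h)$ of
$K_\C\times\tH_\C$ acts on $M$ by conjugation with
$h_1\oplus\dots\oplus h_n$, where $h_n=g$. We identify $\tH_\C/H_\C$
with $T_\C$ by means of
\begin{equation*}
  \phi\colon\tH_\C\to T_\C,\qquad \phi(h)_k=\det h_{k-1}/\det h_k,
\end{equation*}
where $\det h_0=\det h_n=1$.

The hyperk\"ahler moment map equations for $H$ say that on $V_k$, for
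$1\leqslant k<n$, we have
\begin{align}
  [\alpha,\beta]&=\zeta_{k+1}-\zeta_k,\label{eq:C}\\
  [\alpha,\alpha^*]+[\beta,\beta^*]&=\theta_{k+1}-\theta_k,\label{eq:R}
\end{align}
for some $\tau_k=(\zeta_k,\theta_k)\in\C\oplus\R=\R^3$ with
$\sum_{k=1}^n\tau_k=0$. A quiver satisfying both equations is a
\emph{solution}, and $Q$ is the space of solutions in $M$ modulo $H$.
The $\tau_k$ make up the hyperk\"ahler moment map for $T$, whose complex
part is $\zeta=\diag(\zeta_1,\dots,\zeta_n)\in\tf_\C$. The group
$\SU(2)$ acts by taking linear combinations of $\alpha$ and $\beta^*$.
It preserves orthogonal direct sums, and rotates all the $\tau_k$
simultaneously.

We use the Kempf--Ness theorem in the following form
\cite{KeN,Schwarz}. Let a compact group $G$ act unitarily on a complex
vector space, with moment map $\mu$ vanishing at the origin. Then a
$G_\C$-orbit is closed if and only if it meets $\mu^{-1}(0)$, and every
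orbit closure contains a closed orbit. If $\Sigma$ is a closed invariant
subvariety, then $(\Sigma\cap\mu^{-1}(0))/G$ is homeomorphic to the
affine quotient $\Sigma\sslash G_\C$, whose points are the closed orbits
in $\Sigma$. Thus $Q$ is the affine quotient by $H_\C$ of the variety
defined by \eqref{eq:C}, and $K_\C\times T_\C$ acts on it.

For a quiver satisfying \eqref{eq:C}, put
$X_k=\alpha_{k-1}\beta_{k-1}+\zeta_k$ on $V_k$, and write $X=X_n$. Then
\begin{equation}\label{eq:X}
  \alpha_k\beta_k=X_{k+1}-\zeta_{k+1},\qquad
  \beta_k\alpha_k=X_k-\zeta_{k+1},
\end{equation}
so $\alpha$ and $\beta$ intertwine the $X_k$. The characteristic
polynomials of $\alpha_k\beta_k$ and $\beta_k\alpha_k$ differ by a power
of the variable. Hence, by induction,
\begin{equation}\label{eq:char}
  \det(x-X)=\prod_{k=1}^n(x-\zeta_k)^{\dim V_k-\dim V_{k-1}}.
\end{equation}
For a quiver in $M$, therefore, $X$ has eigenvalues
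$\zeta_1,\dots,\zeta_n$. It is the trace-free part of
$\alpha_{n-1}\beta_{n-1}$, which is the complex moment map for $K$.

A quiver is \emph{hyperk\"ahler stable} if some rotation makes every
$\alpha_k$ injective and every $\beta_k$ surjective. For
$1\leqslant i<j\leqslant n$, a \emph{chain} on $[i,j)$ is a quiver with
$\C$ in the places $i,\dots,j-1$ and zero elsewhere, such that
$(\alpha_k,\beta_k)\ne(0,0)$ for $i\leqslant k<j-1$. A chain satisfies
\eqref{eq:C} and \eqref{eq:R} exactly when $\tau_i=\tau_j$ and
\begin{equation}\label{eq:chain}
  \alpha_k\beta_k=\zeta_i-\zeta_{k+1},\qquad
  \abs{\alpha_k}^2-\abs{\beta_k}^2=\theta_i-\theta_{k+1}
\end{equation}
for $i\leqslant k<j-1$. These scalar equations can always be solved, and
they determine the chain up to unitary isomorphism.

\begin{definition}[\cite{DKS2}, \S4 and \S5]\label{def:strata}
  Let $S$ be a set of pairs $(i,j)$, with positive multiplicities
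  $\delta$, and let $\sim$ be an equivalence relation on
  $\{1,\dots,n\}$. A solution lies in $Q_{(S,\delta,\sim)}$ if
  \begin{compactenum}
  \item it is the orthogonal sum of a hyperk\"ahler stable quiver and,
    for each $(i,j)\in S$, the prescribed number of chains on $[i,j)$;
  \item $\tau_i=\tau_j$ if and only if $i\sim j$.
  \end{compactenum}
  We call a solution \emph{generic} if $\zeta_i=\zeta_j$ implies
  $\theta_i=\theta_j$. The generic solutions form an open subset
  $Q^\circ_{(S,\delta,\sim)}$ of $Q_{(S,\delta,\sim)}$.
\end{definition}

\section{Hypertoric varieties}

From now on we fix $\sim$. Let $L=(K_\sim)_\C$ be the Levi subgroup of
$K_\C$ which preserves the coordinate subspace $\C^J$ for each class
$J$. Put
\begin{align*}
  \ts&=\{\zeta\in\tf_\C:\zeta_i=\zeta_j\iff i\sim j\},\\
  T_\sim&=\{t\in T:\textstyle\prod_{i\in J}t_i=1
  \text{ for each class }J\}.
\end{align*}

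Let $\Pi$ be the set of pairs $i<j$ with $i\not\sim j$. The
corresponding coroots define a surjection $(S^1)^\Pi\to T/T_\sim$, with
kernel $\Gamma$ say, and $\HH^\Pi\hkq\Gamma$ is a hypertoric variety
\cite{BD}. It lies in the hypertoric variety of the root arrangement
\cite[\S3]{DKS2}, as the locus where the coordinates indexed by
equivalent pairs vanish.

In complex coordinates $(x_{ij},y_{ij})$ on $\HH^\Pi$, the complex
moment map equations for $\Gamma$ say that
$x_{ij}y_{ij}=\zeta_i-\zeta_j$ for a unique $\zeta\in\tf_\C$ which is
constant on classes. Let $\cU\subseteq\HH^\Pi\hkq\Gamma$ be the open
subset where all these products are non-zero. Over $\cU$ the pair
$(\zeta,x)$ ranges freely over $\ts\times(\C^*)^\Pi$, and $\Gamma_\C$
translates the second factor. Therefore
\begin{equation}\label{eq:U}
  \cU=\ts\times T_\C/(T_\sim)_\C .
\end{equation}

\section{Standard forms for quivers}

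Let $\cO$ be a nilpotent orbit for $L$, and let $\xi_0=\bigoplus_J\xi_J$
be its representative in Jordan form on each $\C^J$. We call the class
$J$ \emph{regular} if $\xi_J$ is a single Jordan block. Let $\ell(J,k)$
be the number of elements of $J$ greater than $k$. If $i\in J$ is not
the last element of $J$, write $i^+$ for the next one, and put
\begin{equation*}
  d_i=\dim\ker\xi_J^{\ell}-\ell,\qquad\text{where }\ell=\ell(J,i).
\end{equation*}
The $d_i$ determine $\cO$. The kernels of the powers of $\xi_J$ increase
strictly until they fill $\C^J$, so
\begin{equation}\label{eq:d}
  d_i=0\text{ if $J$ is regular},\qquad d_i>0\text{ otherwise}.
\end{equation}

For $\zeta\in\ts$ we have the following quivers satisfying \eqref{eq:C}.
The quiver $F(\zeta)$ has $X=\zeta+\xi_0$ and spaces
\begin{equation*}
  F_k=\im\prod_{j>k}(X-\zeta_j)=\bigoplus_J\im\xi_J^{\ell(J,k)},
\end{equation*}
with $\alpha_k$ the inclusion and $\beta_k=X-\zeta_{k+1}$. The quiver
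$E^i(\zeta)$ is the chain on $[i,i^+)$ with $\alpha_k=1$ and
$\beta_k=\zeta_i-\zeta_{k+1}$. These scalars are non-zero, so
$E^i(\zeta)$ is simple. Our model is
\begin{equation*}
  \sigma(\zeta)=F(\zeta)\oplus\bigoplus_i E^i(\zeta)^{\oplus d_i}.
\end{equation*}

In place $k$ the class $J$ contributes $\abs J-\ell$ to the dimension,
where $\ell=\ell(J,k)$. This is clear if $\ell$ is $0$ or $\abs J$.
Otherwise the contribution is $\rank\xi_J^\ell+d_i$, for the unique
$i\in J$ with $i\leqslant k<i^+$. The total dimension in place $k$ is
therefore $k$. The spaces do not depend on $\zeta$, so after fixing
bases (the standard one in place $n$) we obtain a polynomial map
$\sigma\colon\ts\to M$.

\begin{lemma}\label{lem:split}
  If $U$ is an unframed subquiver of a generic solution, then $U^\perp$
  is also a subquiver.
\end{lemma}

\begin{proof}
  Let $p$ be the orthogonal projection onto $U$, and let $u_k=\dim U_k$.
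  For $\gamma=\alpha,\beta$ we have $\gamma p=p\gamma p$, and so
  \begin{equation*}
    \tr p[\gamma,\gamma^*]=\norm{p\gamma}^2-\norm{\gamma p}^2
    =\norm{p\gamma(1-p)}^2 .
  \end{equation*}
  As $u_0=u_n=0$, equation \eqref{eq:R} gives
  \begin{equation*}
    \norm{p\alpha(1-p)}^2+\norm{p\beta(1-p)}^2
    =-\sum_{k=1}^n\theta_k(u_k-u_{k-1}).
  \end{equation*}
  Now apply \eqref{eq:char} to $U$. Its left-hand side is $1$, so the
  numbers $u_k-u_{k-1}$ sum to zero over each level set of
  $k\mapsto\zeta_k$. Since $\theta_k$ is constant on these sets, both
  norms vanish.
\end{proof}

Suppose that $q\in M$ satisfies \eqref{eq:C} with $\zeta\in\ts$. By
\eqref{eq:char} and Jordan canonical form, there is a unique $\cO$ such
that $X=g(\zeta+\xi_0)g^{-1}$ for some $g\in K_\C$. We say that $q$ has
\emph{type} $\cO$.

\begin{proposition}\label{prop:form}
  Let $q\in M$ be a generic solution with $\zeta\in\ts$ and
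  $X=g(\zeta+\xi_0)g^{-1}$. Then $q$ is the orthogonal sum of a quiver
  isomorphic to $F(\zeta)$ and, for each $i$, of $d_i$ quivers
  isomorphic to $E^i(\zeta)$. Moreover $q=(g,h)\sigma(\zeta)$ for some
  $h\in\tH_\C$.
\end{proposition}

\begin{proof}
  Let $N_k$ be the kernel of $\alpha^{n-k}\colon V_k\to V_n$. By
  \eqref{eq:X} these spaces form a subquiver $N$, which is clearly the
  largest unframed one. By Lemma~\ref{lem:split} we have an orthogonal
  sum of subquivers $V=F'\oplus N$, and each $\alpha_k$ is injective on
  $F'$.

  The adjoint quiver $(\beta^*,\alpha^*)$ is a generic solution with
  parameters $(\bar\zeta,-\theta)$, and it has the same orthogonal
  summands as $q$. By Lemma~\ref{lem:split} it therefore has the same
  largest unframed subquiver. So each $\beta_k^*$ is injective on $F'$,
  that is, each $\beta_k$ is surjective there. It follows that
  $\alpha^{n-k}$ identifies $F'_k$ with the image of
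  \begin{equation*}
    \alpha^{n-k}\beta^{n-k}=\prod_{j>k}(X-\zeta_j)\colon V_n\to V_n .
  \end{equation*}
  Under this identification $\alpha_k$ is the inclusion and $\beta_k$ is
  $X-\zeta_{k+1}$. Thus $g$ induces an isomorphism $F(\zeta)\to F'$.

  Using Lemma~\ref{lem:split} again, $N$ is an orthogonal sum of simple
  subquivers. Let $E$ be one of them, and take $v\ne0$ in its first
  non-zero space, say in place $i$. Then $X_iv=\zeta_iv$, so by
  \eqref{eq:X} the vectors $v_k=\alpha^{k-i}v$ satisfy
  \begin{equation*}
    \beta v_{k+1}=(\zeta_i-\zeta_{k+1})v_k .
  \end{equation*}
  Hence they span $E$. If $j$ is the first index with $v_j=0$, the same
  formula gives $j\sim i$. No $k$ with $i<k<j$ is equivalent to $i$,
  since $v_k,\dots,v_{j-1}$ would then span a proper subquiver. So
  $j=i^+$ and $E\cong E^i(\zeta)$.

  Finally, the dimension vectors of the $E^i(\zeta)$ are linearly
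  independent, while $q$ and $\sigma(\zeta)$ have the same dimension
  vector. The multiplicities are therefore the $d_i$.
\end{proof}

\begin{corollary}\label{cor:index}
  A generic solution with $\zeta\in\ts$ and of type $\cO$ lies in
  $Q_{(S,\delta,\sim)}$ if and only if $S=\{(i,i^+):d_i>0\}$ and
  $\delta$ is given by the $d_i$.
\end{corollary}

\begin{proof}
  The proposition provides a decomposition with this $(S,\delta)$.
  Conversely, take any decomposition as in Definition~\ref{def:strata}.
  An unframed subquiver of the stable summand splits off orthogonally by
  Lemma~\ref{lem:split}. It is thus still a subquiver after a rotation
  making the $\alpha_k$ injective, and so is zero. Hence the chains add
  up to $N$. A chain has no proper orthogonal summand, so it is simple
  by Lemma~\ref{lem:split}. The chains are therefore copies of the
  $E^i(\zeta)$, with multiplicities $d_i$.
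\end{proof}

This recovers the labelling of \cite{DKS2}. For this $(S,\delta)$ we
write $Q_{[\sim,\cO]}=Q_{(S,\delta,\sim)}$ and
$Q^\circ=Q^\circ_{(S,\delta,\sim)}$. Thus $Q^\circ=Z_0/H$, where $Z_0$
is the set of solutions in $M$ of type $\cO$, with $\zeta\in\ts$ and
$\theta$ constant on classes. We put
\begin{equation*}
  Q^{\circ,JCF}=\{x\in Q^\circ:X=\zeta+\xi_0\}.
\end{equation*}
(In \cite{DKS2} the basis of $\C^n$ is reordered to make each class an
interval. This moves $Q^{\circ,JCF}$ by a fixed element of $K$.)

\section{Sweeping out the standard forms}

Let $Z\subseteq M$ be the union of the $K_\C\times\tH_\C$-orbits of the
quivers $\sigma(\zeta)$, and let $\tQ$ be its image in $Q$.
Proposition~\ref{prop:form} says that $Z_0\subseteq Z$, so
$Q^\circ\subseteq\tQ$.

\begin{lemma}\label{lem:closed}
  Every $q\in Z$ has closed $H_\C$-orbit, and every $(T_\sim)_\C$-orbit
  in $\tQ$ meets $Q^\circ$.
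\end{lemma}

\begin{proof}
  Let $H_\sim=\phi^{-1}(T_\sim)\cap\tH$. Its real moment map vanishes
  exactly when \eqref{eq:R} holds with $\theta$ orthogonal to the Lie
  algebra of $T_\sim$, that is, with $\theta$ constant on classes. By
  the Kempf--Ness theorem, the closure of $(H_\sim)_\C\,q$ contains a
  zero $q'$ of this moment map. Since $q'$ has the same $X$ and $\zeta$
  as $q$, it lies in $Z_0$. By Proposition~\ref{prop:form} it lies in
  the $K_\C\times\tH_\C$-orbit of $q$.

  The orbits of $q'$ under $H_\C$ and $(H_\sim)_\C$ are closed, again by
  the Kempf--Ness theorem. Both groups are normal in $K_\C\times\tH_\C$,
  so the same is true for $q$. In particular $q'\in(H_\sim)_\C\,q$.
\end{proof}

Let $R$ be the centraliser of $\xi_0$ in $L$, which is also the
centraliser of $\zeta+\xi_0$ in $K_\C$ for every $\zeta\in\ts$. Let
$T_\cO$ be the subtorus of $T_\sim$ on which $t_i=1$ for all $i$ in
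regular classes. Let $P$ be the parabolic subgroup of $L$ whose elements
are upper triangular on $\C^J$ for each regular class $J$. Then
$R\leqslant P$, and we have a projection
\begin{equation*}
  \chi\colon P\to P/[P,P]=T_\C/(T_\cO)_\C .
\end{equation*}
It records the diagonal entries in each regular class and the
determinant on each of the other classes. We put
\begin{equation*}
  \tY=\ts\times T_\C/(T_\cO)_\C ,
\end{equation*}
and let $R$ act on $\tY$ by translating the second factor through
$\chi$.

\begin{proposition}\label{prop:sweep}
  The map $[g,\zeta,t]\mapsto(g,t)\sigma(\zeta)$ is a homeomorphism
  $K_\C\times_R\tY\to\tQ$.
\end{proposition}

\begin{proof}
  There are no non-zero morphisms in either direction between $F(\zeta)$
  and an unframed quiver, because in $F(\zeta)$ the $\beta_k$ are
  surjective and the $\alpha_k$ are injective. The endomorphisms of
  $F(\zeta)$ are the matrices commuting with $\zeta+\xi_0$, and the
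  $E^i(\zeta)$ are simple and pairwise non-isomorphic. So the
  endomorphism algebra of $\sigma(\zeta)$ is independent of $\zeta$, and
  the stabiliser of $\sigma(\zeta)$ in $K_\C\times\tH_\C$ is
  $R\times\prod_i\GL(d_i,\C)$.

  We now apply $\phi$. If $d_i>0$, an element $u\in\GL(d_i,\C)$ goes to
  the diagonal matrix with $(\det u)^{-1}$ in place $i$, $\det u$ in
  place $i^+$ and $1$ elsewhere. By \eqref{eq:d} these matrices generate
  $(T_\cO)_\C$. An element $r\in R$ goes to the inverse of the diagonal
  matrix with entries $\det(r|F_k/F_{k-1})$. As $k$ runs through a class
  $J$, these quotients are the successive quotients of the filtration of
  $\C^J$ by the images of the powers of $\xi_J$. So the entries multiply
  to $\det(r|\C^J)$, and for regular $J$ each is the eigenvalue of $r$
  on $\C^J$. Thus $r$ goes to $\chi(r)^{-1}$ modulo $(T_\cO)_\C$.

  Since its $H_\C$-orbit is closed, $\sigma(\zeta)$ defines a point of
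  $Q$ whose stabiliser in $K_\C\times T_\C$ is
  \begin{equation*}
    \{(r,t):r\in R,\ t\equiv\chi(r)^{-1}\bmod(T_\cO)_\C\}.
  \end{equation*}
  Our map is therefore a well-defined continuous bijection.

  For $q\in Z$, the morphisms $\sigma(\zeta)\to q$ are the solutions of
  linear equations depending continuously on $q$. The space of solutions
  has constant dimension, so these spaces form a vector bundle over $Z$.
  A local section through an isomorphism consists of isomorphisms
  nearby. Dividing it by a local $n$th root of its determinant in place
  $n$, we obtain $(g,h)\in K_\C\times\tH_\C$, continuous in $q$, with
  $q=(g,h)\sigma(\zeta)$. Hence the inverse map
  $q\mapsto[g,\zeta,\phi(h)]$ is continuous.
\end{proof}

\section{The real moment map}

It remains to find $Q^\circ$ inside $\tQ$. Let $I$ be the set of indices
which lie in a regular class and are not last in it, and put
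$e=\abs I=\dim T_\sim/T_\cO$.

Fix $i\in I$ and $q\in Z$, and write $a,b$ for the maps of the chain
$E=E^i(\zeta)$. Let $W_d$ be the space of linear maps $E\to V$ of degree
$d$. For $d=0,\pm1$ it has dimension $\sum_{i\leqslant k<i^+}(k+d)$. The
operators $Av=\alpha v-va$ and $Bv=\beta v-vb$ give a sequence
\begin{equation}\label{eq:seq}
  0\to W_0\xrightarrow{D=(A,B)}W_1\oplus W_{-1}
  \xrightarrow{D'=(-B,A)}W_0\to0 .
\end{equation}

\begin{lemma}\label{lem:exact}
  The sequence \eqref{eq:seq} is exact. If $q\in Z_0$, then
  $D^*D=D'D'^*$ for a suitable metric on $E$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:closed} we may replace $q$ by an isomorphic quiver
  in $Z_0$. Then $\tau_i=\tau_{i^+}$, so by \eqref{eq:chain} there is a
  metric making $E$ a solution with the same parameters as $q$. For
  $v\in W_0$ we get
  \begin{align*}
    D'Dv&=[\alpha,\beta]v-v[a,b]=0,\\
    (D'D'^*-D^*D)v&=([\alpha,\alpha^*]+[\beta,\beta^*])v
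    -v([a,a^*]+[b,b^*])=0 .
  \end{align*}
  The kernel of $D$ is the space of morphisms $E\to q$, which is zero
  because $d_i=0$. So $D'D'^*=D^*D$ is invertible and $D'$ is onto.
  Exactness in the middle follows by counting dimensions.
\end{proof}

Choose a right inverse $D''$ of $D'$, and let $f_i(q)\in\C^*$ be the
determinant, in the standard bases, of
\begin{equation*}
  (D,D'')\colon W_0\oplus W_0\to W_1\oplus W_{-1}.
\end{equation*}
This is independent of $D''$ and continuous in $q$. Acting on $q$ by
$(g,h)$, with $\phi(h)=t$, multiplies it by
\begin{equation}\label{eq:weight}
  \prod_{i\leqslant k<i^+}\frac{\det h_{k+1}\det h_{k-1}}{(\det h_k)^2}
  =\frac{t_i}{t_{i^+}} .
\end{equation}
So $f_i$ descends to a continuous $K_\C$-invariant function on $\tQ$.

\begin{proposition}\label{prop:real}
  We have $Q^\circ=\{x\in\tQ:\abs{f_i(x)}=1\text{ for all }i\in I\}$.
\end{proposition}

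\begin{proof}
  Rescaling the basis vector of $E$ in place $k$ does not change $f_i$,
  because $(k+1)+(k-1)=2k$. For $q\in Z_0$ we may therefore use a basis
  of $E$ which is orthonormal for the metric of Lemma~\ref{lem:exact}.
  Take $D''=D'^*(D'D'^*)^{-1}$, whose image is orthogonal to that of
  $D$. Then
  \begin{equation*}
    \abs{f_i(q)}^2=\det(D^*D)/\det(D'D'^*)=1 .
  \end{equation*}

  Conversely, suppose that $\abs{f_i(x)}=1$ for all $i\in I$. By
  Lemma~\ref{lem:closed} we have $tx\in Q^\circ$ for some
  $t\in(T_\sim)_\C$. By the first part and \eqref{eq:weight},
  $\abs{t_k}$ is constant on each regular class. The product of the
  $t_k$ over a class is $1$, so this constant is $1$, and
  $t\in T_\sim(T_\cO)_\C$. But $T$ preserves $Q^\circ$, and $(T_\cO)_\C$
  acts trivially on $\tQ$. Hence $x\in Q^\circ$.
\end{proof}

\section{The refined strata}

We can now prove the corrected form of \cite[Theorem~8.1]{DKS2}. Write
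$(T_{[\sim,\cO]})_\C=T_\C\cap R$, and let $w$ be the number of
permutations of the classes $J$ which preserve the Jordan types of the
$\xi_J$.

\begin{theorem}\label{thm:main}
  Let $\sim$ be an equivalence relation on $\{1,\dots,n\}$, and let
  $\cO$ be a nilpotent orbit for $L=(K_\sim)_\C$.
  \begin{enumerate}
  \item The open subsets $sQ^\circ$, for $s\in\SU(2)$, cover the stratum
    $Q_{[\sim,\cO]}$.
  \item The set $Q^\circ$ is $K_\C$-invariant, and
    $Q^\circ=K_\C\times_RQ^{\circ,JCF}$.
  \item We have $Q^{\circ,JCF}\cong\cU\times(S^1)^e$, where $\cU$ is the
    open subset \eqref{eq:U} of a hypertoric variety. If $e=0$, then
    $T_\C$ preserves $Q^\circ$ and the identification with $\cU$ is
    $T_\C$-equivariant.
  \item On $Q^\circ$, the complex moment map $X$ for $K$ has image
    $K_\C(\ts\oplus\cO)$. The complex moment map $(X,\zeta)$ for
    $K\times T$ has image homeomorphic to $K_\C\times_L(\ts\oplus\cO)$,
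    and each of its fibres is the intersection of $Q^\circ$ with a
    single $T_\C$-orbit. Each fibre of $X$ is a union of exactly $w$ of
    these fibres.
  \item The group $R\cap[P,P]$ acts trivially on $Q^{\circ,JCF}$, and
    the quotient of $R$ by it acts freely. In particular
    $(T_{[\sim,\cO]})_\C/([P,P]\cap(T_{[\sim,\cO]})_\C)$ acts freely.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) Both conditions in Definition~\ref{def:strata} are preserved by
  $\SU(2)$. A suitable rotation moves the finitely many non-zero vectors
  $\tau_i-\tau_j$ off the axis $0\oplus\R$, and so makes a given
  solution generic.

  (ii) Proposition~\ref{prop:sweep} identifies $\tQ$ with
  $K_\C\times_R\tY$, and $\tY$ with the locus where $X=\zeta+\xi_0$. By
  Proposition~\ref{prop:real}, $Q^\circ$ is cut out in $\tQ$ by
  $K_\C$-invariant equations. Its intersection with $\tY$ is
  $Q^{\circ,JCF}$.

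  (iii) A subtorus is a direct factor, so \eqref{eq:U} gives
  \begin{equation*}
    \tY\cong\cU\times(T_\sim)_\C/(T_\cO)_\C
    \cong\cU\times T_\sim/T_\cO\times\R^e,
  \end{equation*}
  where the coordinates on $\R^e$ are $\log\abs{t_i/t_{i^+}}$ for
  $i\in I$. By \eqref{eq:weight}, the equations $\abs{f_i}=1$ prescribe
  these coordinates as continuous functions on $\cU$. If $e=0$ there are
  no equations, so $Q^\circ=\tQ$ and $Q^{\circ,JCF}=\tY=\cU$.

  (iv) On $K_\C\times_R\tY$ the map $(X,\zeta)$ is
  \begin{equation*}
    [g,\zeta,t]\mapsto(g(\zeta+\xi_0)g^{-1},\zeta).
  \end{equation*}
  Since $R$ is the centraliser of $\zeta+\xi_0$, its fibres are single
  $T_\C$-orbits, and each meets $Q^\circ$ by Lemma~\ref{lem:closed}. Its
  image is thus in continuous bijection with
  \begin{equation*}
    \ts\times K_\C/R=K_\C\times_L(\ts\oplus\cO).
  \end{equation*}
  This is a homeomorphism by the vector bundle argument of
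  Proposition~\ref{prop:sweep}, applied to the matrices $g$ with
  $g(\zeta+\xi_0)=Xg$. Forgetting $\zeta$ gives the image of $X$. For
  given $X$, a choice of $\zeta$ is a bijection from the classes to the
  distinct eigenvalues of $X$ which matches Jordan types, and there are
  $w$ of these.

  (v) The group $R$ acts on $\tY$ by translations through $\chi$, whose
  kernel is $[P,P]$.
\end{proof}

The remaining remarks show that the three corrections are necessary.

\begin{remark}
  Let $n=2$. Then $H$ is trivial, and $Q=\HH^2$ consists of a column
  vector $\alpha$ and a row vector $\beta$. If there is one class and
  $\cO$ is regular, then
  \begin{equation*}
    Q^\circ=\{(\alpha,\beta):\beta\alpha=0,\
    \norm\alpha=\norm\beta\ne0\}.
  \end{equation*}
  This has real dimension $5$, while $K_\C/R$ has real dimension $4$.
  The fibre $Q^{\circ,JCF}$ is a circle, so it is not an open subset of
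  a hypertoric variety. The fibres of the moment map are also circles,
  whereas the $T_\C$-orbits through them are copies of $\C^*$.
\end{remark}

\begin{remark}
  Let $n=2$, with two classes and $\cO=\{0\}$. The quivers
  \begin{equation*}
    \alpha=(1,0)^T,\ \beta=(2,0)\qquad\text{and}\qquad
    \alpha=(0,1)^T,\ \beta=(0,-2)
  \end{equation*}
  both lie in $Q^\circ$ and have $X=\diag(1,-1)$. They have opposite
  non-zero values of $\zeta$, so they lie in different
  $K_\C\times T_\C$-orbits. Here $w=2$, and the natural map from
  $K_\C\times_L(\ts\oplus\cO)$ to $K_\C(\ts\oplus\cO)$ is two-to-one.
\end{remark}

\begin{remark}
  Our $P$ is the Jacobson--Morozov parabolic of $\xi_0$ in $L$ when each
  $\xi_J$ is regular or zero, but not in general. Let $n=3$, with one
  class and $\cO$ the minimal non-zero orbit. The solution
  \begin{equation*}
    \alpha_1=0,\quad\beta_1=0,\quad
    \alpha_2=\begin{pmatrix}1&0\\0&0\\0&0\end{pmatrix},\quad
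    \beta_2=\begin{pmatrix}0&1&0\\0&0&0\end{pmatrix}
  \end{equation*}
  lies in $Q^{\circ,JCF}$. The group $(T_{[\sim,\cO]})_\C$ consists of
  the matrices $\diag(u,u,u^{-2})$. It fixes this point of $Q$, since
  its action is undone by $h_2=\diag(u,u^{-1})\in\SL(2,\C)$. The
  Jacobson--Morozov parabolic is a Borel subgroup, whose commutator
  subgroup meets $T_\C$ trivially. With that parabolic in place of $P$,
  the last assertion of Theorem~\ref{thm:main} would be false.
\end{remark}

\end{document}
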